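# Phase coexistence in the spatial logistic model with symmetric finite-range kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equilibrium states of the Bolker–Dieckmann–Law–Pacala model on $\mathbb R^d$, in which individuals of a single type reproduce independently and die from a constant mortality and from pairwise competition. We prove that the nontrivial equilibrium need not be unique. For every $d\ge2$ and every $n$ there are smooth, symmetric, compactly supported kernels for which the process has at least $n$ mutually singular, translation invariant, nontrivial equilibria. Their densities can be prescribed up to an arbitrarily small error, and they coexist on an open interval of mortalities. The main step shows that short-range pair competition can make the effective death rate of a family an essentially arbitrary function of the ambient mortality. This function is then chosen so that Toom's stability theorem applies to each of the $n$ phases.

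## 1. Introduction

### 1.1 General introduction

The spatial logistic model, or BDLP model, is a basic individual-based description of a locally regulated population [BP, LMD]. Finite populations were constructed in [FM], and the evolution of infinite populations was studied through correlation functions in [FKK, KK]. Friesen and Kondratiev [FK] placed the model in a Glauber environment. They proved that a fast environment averages out on compact time intervals, leaving the same model with a larger mortality.

The long-time behaviour is much less understood, although the limiting distribution is regarded as the central question about the model [BMW]. The main obstacle is that nonlocal competition destroys monotonicity.

### 1.2 The model

Let $\Gamma$ be the space of locally finite configurations in $\mathbb R^d$, viewed as counting measures with the vague topology. The Markov operator is
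$$
\begin{aligned}
(LF)(\gamma)={}&\sum_{x\in\gamma}\Big(m+\sum_{y\in\gamma\setminus x}a^-(x-y)\Big)\big(F(\gamma\setminus x)-F(\gamma)\big)\\
&+\sum_{x\in\gamma}\int_{\mathbb R^d}a^+(x-y)\big(F(\gamma\cup y)-F(\gamma)\big)\,dy .
\end{aligned}\tag{1.1}
$$
Here $m$ is the mortality, $a^+$ the dispersal kernel and $a^-$ the competition kernel. The averaged dynamics of [FK] has this form.

### 1.3 Assumptions

All particle systems in this work satisfy the following condition.

**(S)** $m>0$, the kernels $a^\pm\in C_c^\infty(\mathbb R^d)$ are nonnegative and even, $a^+\ne0$ and $a^-(0)>0$.

This implies the stability condition imposed in [KK, FK]; see [FK, Example 1.1].

### 1.4 Equilibrium states

An *equilibrium* is a probability measure on $\Gamma$ that is invariant under the process and under all translations. Its *density* is the mean number of points per unit volume. It is *extremal* if it is not a proper mixture of other equilibria. The trivial equilibrium is $\delta_\emptyset$.

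The mean-field equation for a homogeneous density is logistic and has at most one positive fixed point. One therefore expects at most one nontrivial extremal equilibrium, and the known results agree with this.

- For on-site competition on a lattice, uniqueness follows from duality [AS, HW].
- Birkner and Depperschmidt [BD] formulate the expectation for a discrete-time lattice model with nonlocal competition. They prove it for a range of growth rates when the competition is weak and mostly on-site.
- In the continuum, a Poisson measure is an equilibrium if $m=0$ and $a^+$ is proportional to $a^-$ [FM].

Survival under nonlocal competition was proved for lattice versions in [E, BD, MP]. The contact model in $d\ge3$ does have many equilibria [KKP], but it has no competition and $m$ must be exactly critical. To our knowledge, no example of non-uniqueness was known under (S).

### 1.5 Aim of this work

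We show that uniqueness fails in every dimension $d\ge2$, and that the number of extremal equilibria can be arbitrarily large. This requires solving three problems.

**(i) Construct families with a prescribed response to mortality.** Very short-range parts of $a^\pm$ organize the descendants of one individual into a long-lived family. We show that its extinction rate $D(y)$, as a function of an additional mortality $y$, can approximate any positive $C^1$ function. In particular, more mortality can prolong the life of a family, which ecologists call a hydra effect [Ab]. The mechanism resembles Landauer's motion under a state-dependent temperature [La].

**(ii) Make fronts move in opposite senses along two axes.** Long-range parts $A$ and $K$ of the kernels lead to the kinetic equation
$$
\partial_t\rho=A*\rho-\rho\,D(K*\rho).\tag{1.2}
$$
We choose $A,K,D$ so that (1.2) has $n$ stable constant states, with higher densities advancing along one axis and lower densities along another. A droplet of a wrong phase is then squeezed out. For cellular automata this mechanism goes back to Toom [To] and is studied by Lake and Ro [LR]; see also [BG].

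**(iii) Transfer this property to the particle system.** We use a block construction around a deterministic limit, in the spirit of [DN], together with Toom's theorem.

### 1.6 Structure of the work

Section 2 contains preliminaries and Section 3 the results. Problems (i), (ii) and (iii) are solved in Sections 4, 5 and 6. Two standard arguments are given in the Appendix. Constants $c,C>0$ may change from line to line.

## 2. Preliminaries

### 2.1 The Markov process

Put $Q_j=j+[-\frac12,\frac12]^d$ for $j\in\mathbb Z^d$, and
$$
\Gamma_C=\{\gamma:\ |\gamma\cap Q_j|\le C\log^C(3+|j|)\text{ for all }j\},\qquad \Gamma_\infty=\bigcup_C\Gamma_C .
$$

**Lemma 2.1.** *Under (S), the graphical construction of (1.1) defines a Markov process $(\gamma_t)$ on $\Gamma_\infty$. If $\sup_{t,j}\mathbb E e^{c|\gamma_t\cap Q_j|}<\infty$ for some $c>0$, then the time averages of the laws of $\gamma_t$ are tight and their limit points are invariant.*

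The proof is in the Appendix.

### 2.2 Toom's theorem

We use the following case of the stability theorem for eroders [To]; see [Po] for an exposition. The errors need not be independent.

**Theorem 2.2 (Toom).** *Let $P^+,P^-\subset\mathbb Z^d$ be finite nonempty sets with disjoint convex hulls. For each $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. Let $\mathcal E\subset\mathbb Z^d\times\mathbb N$ be random, with $\mathbb P(S\subset\mathcal E)\le(\varepsilon')^{|S|}$ for all finite $S$. Declare all sites $(j,0)$ good. Declare $(j,k)$, $k\ge1$, good if it is not in $\mathcal E$ and, for at least one sign, all sites of $(j+P^\pm)\times\{k-1\}$ are good. Then every site is good with probability at least $1-\varepsilon$.*

### 2.3 Family models

A *family model* $\mathfrak F$ consists of finitely many states $\xi$ with sizes $\|\xi\|>0$, an initial state, and generators $\mathcal Q_y$ of Markov chains with killing, whose rates are $C^1$ in $y\ge0$. After killing the size is $0$.

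A *control* is a bounded measurable function $y(t)\ge0$. Let $\omega(\bar y)$ be the supremum of the expected lifetime over all starting states and all controls $y(\cdot)\ge\bar y$. We require $\omega(0)<\infty$. By the Markov property, survival probabilities then decay exponentially, with constants depending only on $\omega(0)$. Let $M_y(r,t)$ be the expected size at time $t$ of a family started in the initial state at time $r$.

Two examples are central.

- For $D\in C^1([0,\infty))$ with $\inf D>0$, the model $\mathfrak D_D$ has a single state, of size $1$, which is killed at rate $D(y)$.
- A *logistic* family model is given by a finite abelian group $G$, even functions $b,w:G\setminus\{0\}\to[0,\infty)$ and constants $m_0,\kappa,n_*>0$. Its states are the nonempty sets $\eta\subset G$, with $\|\eta\|=|\eta|/n_*$ and initial state $\{0\}$. An element $g\notin\eta$ is added at rate $\sum_{h\in\eta}b(g-h)$. An element $g\in\eta$ is removed at rate $m_0+\kappa y+\sum_{h\in\eta\setminus g}w(g-h)$.

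Families will interact through kernels of the following kind.

**(K)** $K,K'$ are smooth even probability densities supported in the unit ball, $K(0)>0$, $K'\le CK$, and $A=\frac12(K+K')$.

Let $\mathcal S(\mathfrak F)$ be the set of bounded measurable $\rho\ge0$ on $\mathbb R^d\times(-\infty,0]$ such that
$$
\rho(x,t)=\int_{-\infty}^t(A*\rho)(x,r)\,M_{(K*\rho)(x,\cdot)}(r,t)\,dr .\tag{2.1}
$$
Thus $\mathcal S(\mathfrak D_D)$ consists of the bounded nonnegative solutions of (1.2) for $t\le0$.

**Definition 2.3.** We write $\mathfrak F_j\to\mathfrak F$ if the following hold.

- **(F1)** The sizes in all $\mathfrak F_j$ lie in one interval $[c,C]$, $\sup_j\omega_j(0)<\infty$, and $\omega_j(\bar y_j)\to0$ whenever $\bar y_j\to\infty$.
- **(F2)** For all $\bar y,\varepsilon>0$ we have $|M^j_y(r,t)-M^j_y(r,t')|\le C_{\bar y}|t-t'|+o(1)$, uniformly in controls $y\le\bar y$ and in $t,t'\ge r+\varepsilon$.
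- **(F3)** If $y_j\to y$ locally uniformly and $y$ is continuous, then $M^j_{y_j}(r,t)\to M_y(r,t)$ for $r<t$.

**Lemma 2.4.** *Assume (K), $\mathfrak F_j\to\mathfrak F$ and $\rho_j\in\mathcal S(\mathfrak F_j)$. Then the $\rho_j$ are uniformly bounded, and a subsequence converges pointwise to an element of $\mathcal S(\mathfrak F)$.*

*Proof.* Define $U_j$ by the right-hand side of (2.1), with $M$ replaced by the survival probability. Put $S_j=\sup U_j$. Then $cU_j\le\rho_j\le CU_j$ and
$$
U_j(x,t)\le U_j(x,t')+CS_j(t-t'),\qquad t'<t.\tag{2.2}
$$

Suppose that $S_j\to\infty$ along a subsequence, and fix $\varepsilon>0$. If $(A*\rho_j)(x,r)\ge\varepsilon S_j$, then $A\le CK$ and (2.2) give $(K*\rho_j)(x,\cdot)\ge c\varepsilon S_j$ on $[r-c\varepsilon,r]$. Within this interval a family survives for a time $s$ with probability at most $\omega_j(c\varepsilon S_j)/s$. By (F1), $U_j(x,r)=o(S_j)$ uniformly over such $(x,r)$.

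For arbitrary $(x,t)$, split the integral defining $U_j$ at the last such $r\le t$, if there is one. This gives $U_j(x,t)\le o(S_j)+C\varepsilon S_j$, which is impossible for small $\varepsilon$. Hence the $\rho_j$ are uniformly bounded.

By (F2) and the exponential tails, the $\rho_j$ are asymptotically equicontinuous in $t$, uniformly in $x$. Along a subsequence, $A*\rho_j$ and $K*\rho_j$ therefore converge locally uniformly to continuous functions. Now (F3) and dominated convergence allow us to pass to the limit in (2.1). ∎

## 3. Statement of the results

### 3.1 Family dynamics

The first result solves problem (i).

**Theorem 3.1.** *Let $D_0\in C^1([0,Y])$ be positive and let $\varepsilon>0$. There is $D\in C^1([0,\infty))$ with*
$$
\|D-D_0\|_{C^1([0,Y])}<\varepsilon,\qquad D\ge D_0(Y)-\varepsilon\ \text{ on }[Y,\infty),
$$
*and there are family models $\mathfrak M_k$ and logistic family models $\mathfrak L_{k,B}$ such that*
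$$
\mathfrak L_{k,B}\to\mathfrak M_k\quad(B\to\infty),\qquad \mathfrak M_k\to\mathfrak D_D\quad(k\to\infty).
$$

### 3.2 Kinetic equation

Write $E=2D-1$. For numbers $0<\rho_1<\dots<\rho_n<Y$ we consider the following condition.

**(D)** On $[0,Y]$ we have $E>\frac12$ and $Y|E'|<\frac12$. Moreover $E(0)<1$. The zeros of $E-1$ on $[0,\infty)$ are simple, and they are $\rho_1<\rho_1'<\rho_2<\dots<\rho_{n-1}'<\rho_n$. Finally, for $i<n$,
$$
\int_{\rho_i}^{\rho_{i+1}}y\Big(\frac1{E(y)}-1\Big)dy>0,\qquad \int_{\rho_i}^{\rho_{i+1}}y\,\big(E(y)-1\big)\,dy>0 .\tag{3.1}
$$

**Example 3.2.** Choose $f\in C^1([0,Y])$ with exactly these simple zeros, $f(0)<0$, and $\int_{\rho_i}^{\rho_{i+1}}yf(y)\,dy=0$. For small $\varepsilon>0$ the function $E=e^{\varepsilon f}$ satisfies (D) on $[0,Y]$. Both inequalities in (3.1) follow from $e^u>1+u$ for $u\neq0$.

For $a=1,2$ put $P_a^\pm=\{j\in\mathbb Z^d:|j|\le R,\ \pm j_a\ge1\}$.

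**Theorem 3.3.** *Let $d\ge2$ and $\delta>0$, and assume (D). There are kernels satisfying (K), a probability density $\chi\in C_c^\infty(\mathbb R^d)$, numbers $R,T\ge1$, and levels*
$$
\rho_i-\delta<\alpha_i^-<\rho_i<\alpha_i^+<\rho_i+\delta
$$
*such that, for every $\rho\in\mathcal S(\mathfrak D_D)$, every $i$ and either sign in $P_a^\pm$,*
$$
\begin{aligned}
\chi*\rho(\cdot,-T)\ge\alpha_i^-\ \text{ on }\bigcup_{j\in P_2^\pm}Q_j\quad&\Longrightarrow\quad\chi*\rho(\cdot,0)>\alpha_i^-\ \text{ on }Q_0,\\
\chi*\rho(\cdot,-T)\le\alpha_i^+\ \text{ on }\bigcup_{j\in P_1^\pm}Q_j\quad&\Longrightarrow\quad\chi*\rho(\cdot,0)<\alpha_i^+\ \text{ on }Q_0 .
\end{aligned}\tag{3.2}
$$

### 3.3 Phase coexistence

We can now state the main theorem.

**Theorem 3.4.** *Let $d\ge2$, $\bar m>0$, $0<\rho_1<\dots<\rho_n$ and $\delta>0$. There are kernels $a^\pm$ satisfying (S) and an open interval $I\ni\bar m$ such that, for every $m\in I$, the process (1.1) has extremal equilibria $\nu_1,\dots,\nu_n$ whose densities lie within $\delta$ of $\rho_1,\dots,\rho_n$, respectively.*

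For small $\delta$ the $\nu_i$ differ from each other and from $\delta_\emptyset$. Being extremal, they are then mutually singular and give no mass to the empty configuration.

**Remark 3.5.** The kernels have several widely separated scales and are not radial. Uniqueness for radial kernels, and in dimension one, is not decided here. The theorem shows that a general uniqueness result must use more than symmetry, smoothness, finite range and the stability condition of [KK, FK].

## 4. Proof of Theorem 3.1

In $\mathfrak M_k$ the death rates are $k$-th powers of logistic rates. A family is almost always a pair, and the difference of its two elements moves along a path. The parameter $y$ determines where on the path it spends its time, and hence how fast the family dies. In Section 4.4 the $k$-th power is obtained by replacing each element with a cluster of $k$ individuals.

### 4.1 Definition of $\mathfrak M_k$

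Let $\zeta\in(0,\frac1{100})$, $s_1=\frac92$, $s_2=\frac{11}2$, and put
$$
p_1=\frac{s_1}{s_1+\zeta},\qquad p_2=\frac{s_2+\zeta}{s_2+2\zeta},\qquad p_3=\frac{s_3+2\zeta}{s_3},
$$
$$
\lambda_1=\frac1{s_1}-\frac1{s_1+\zeta},\qquad\lambda_2=\frac1{s_2+\zeta}-\frac1{s_2+2\zeta},\qquad\lambda_3=\frac1{s_3+2\zeta}-\frac1{s_3}.
$$
Here $s_3$ is determined by $p_1p_2p_3=1$. Then $2/s_3=1/s_1+1/s_2+O(\zeta)$, so
$$
\lambda:=\lambda_1+\lambda_2+\lambda_3=\frac\zeta2\Big(\frac1{s_1}-\frac1{s_2}\Big)^2+O(\zeta^2).
$$
Fix $\zeta$ so that $\lambda>0$ and $s_1<s_3<s_2$. Extend $s_j,p_j,\lambda_j$ to all $j\ge1$ with period $3$.

Let $l\in\mathbb N$, $q=3l+2$ and $t_1,\dots,t_q\in\mathbb R$, to be chosen later. Let $G_0=\mathbb Z_2^{q+1}$ have basis $e_0,\dots,e_q$, and put $h_j=e_0+\dots+e_j$. Define
$$
w_0(h_j)=1+\zeta\,(j\bmod3)\quad(0\le j\le q),\qquad w_0(e_j)=s_j-2+t_j/k\quad(1\le j\le q),
$$
and $w_0=5$ on all other nonzero elements. We take $k$ so large that $w_0(e_j)\in[2,4]$ for $j\ge1$. Put
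$$
b_0(e_0)=\beta_0=2.05^k,\qquad b_0(e_j)=\beta=2.1^k\quad(j\ge1),
$$
and $b_0=0$ elsewhere.

Consider the following chain on subsets $\xi\subset G_0$, started from $\{0\}$ and killed at $\emptyset$. An element $x\notin\xi$ is added at rate $\sum_{x'\in\xi}b_0(x-x')$. An element $x\in\xi$ is removed at rate
$$
\Big(\mu+\sum_{x'\in\xi\setminus x}w_0(x-x')\Big)^k,\qquad\mu=1+y/k .\tag{4.1}
$$
The model $\mathfrak M_k$ is this chain with sizes $\|\xi\|=|\xi|/2$ and with all rates multiplied by
$$
\tau=\frac{\beta_0}{p\,(2+2\zeta)^k},\qquad\text{where }p=(p_1p_2)^k .
$$
Note that $\tau\to\infty$ and $\beta p\ge2.09^k$.

In Sections 4.1–4.3, rates and times refer to the chain before this multiplication unless stated otherwise, and constants do not depend on $k$. We identify translates of a set. There is then one singleton state $\bullet$, and a pair is described by its difference. We call $h_0,\dots,h_q$ the *path pairs*. These and $\bullet$ are the *regular* states.

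We use two facts repeatedly.

**(R1)** In a state that is not regular, every removal has rate at least $3^k$. The total birth rate is always $O(\beta)$. So from such a state the next jump is a birth with probability $O(0.7^k)$.

**(R2)** Let $y$ be bounded. A birth with displacement $e_i$ from the path pair $h_j$ creates a triple with differences $h_j$, $e_i$ and $h_j+e_i$. If $\Omega$ is the sum of $w_0$ over these three, the removal that leaves the difference $h$ has rate $(\mu+\Omega-w_0(h))^k$. We have $\mu+\Omega-w_0(h_j)\le10+o(1)$, and $w_0(h)-w_0(h_j)\ge0.98$ if $h$ is not a path pair. Hence the next jump leads to a path pair with probability $1-O(0.91^k)$. We call the opposite event a *leak*. Leaks occur at rate $O(1.92^k)$.

### 4.2 Constant controls

Fix $y$. Let $a_j$ be the rate at which $h_{j-1}$ turns into $h_j$ through one birth with displacement $e_j$ followed by one removal. Let $a_j'$ be the rate of the reverse move. Both moves pass through the same triple, so $\max(a_j,a_j')\ge c\beta$ and
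$$
\frac{a_j}{a_j'}=\Big(\frac{\mu+w_0(e_j)+w_0(h_{j-1})}{\mu+w_0(e_j)+w_0(h_j)}\Big)^k=(1+o(1))\,p_j^k\,e^{\lambda_j(y+t_j)} .\tag{4.2}
$$

Put $r_0=1$ and $r_j=r_{j-1}a_j/a_j'$. Let $v_0,\dots,v_l>0$ be given. Since all $\lambda_j\ne0$, we can choose $t_1,\dots,t_q$ successively so that, for every $y$ and $0\le i\le l$,
$$
r_{3i}\to\binom li e^{i\lambda y},\qquad\frac{r_{3i+2}}{p\,r_{3i}}\to v_i\,e^{(\lambda_1+\lambda_2)y}.\tag{4.3}
$$
With $\kappa_0=1+\lambda_1+\lambda_2+(2+2\zeta)^{-1}$ and $u(y)=e^{\lambda y}/(1+e^{\lambda y})$, define
$$
D(y)=2e^{\kappa_0y}\sum_{i=0}^lv_i\binom li u(y)^i(1-u(y))^{l-i}.\tag{4.4}
$$

**Lemma 4.1.** *For constant $y$, the expected lifetime of $\mathfrak M_k$ started from $\bullet$ tends to $1/D(y)$.*

*Proof.* Suppress the killing at $\bullet$, and let $\pi$ be the stationary law of the resulting chain. By renewal at $\bullet$, the lifetime in question equals $(\tau\pi(\bullet)\mu^k)^{-1}$. By (R1), the regular states have $\pi$-mass $1-o(1)$.

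Observe the chain only while it is in regular states. The restriction of $\pi$ is stationary for this trace chain. By (R1) and (R2), its rates are:

- $(1+o(1))\beta_0$ from $\bullet$ to the set of path pairs;
- $2(\mu+w_0(h_j))^k+O(1.92^k)$ from $h_j$ to $\bullet$;
- $a_j+O(\beta_0)$ from $h_{j-1}$ to $h_j$, and $a'_j+O(\beta_0)$ from $h_j$ to $h_{j-1}$;
- $O(\beta_0)$ for all other transitions.

The balance equation at $\bullet$ gives
$$
\pi(\bullet)\beta_0=(2+o(1))\sum_j\pi(h_j)(\mu+w_0(h_j))^k .\tag{4.5}
$$
In particular $\pi(\bullet)\to0$.

The balance equation for the set $\{h_0,\dots,h_{j-1}\}$ gives $\pi(h_{j-1})a_j-\pi(h_j)a_j'=O(\beta_0)$. Divide by $r_{j-1}a_j=r_ja_j'\ge c\beta p$. Since $\beta_0=o(\beta p)$, the numbers $\pi(h_j)/r_j$ differ from each other by $o(1)$. Also $r_0=1$ and $r_j=O(1)$. Therefore
$$
\pi(h_j)=(1+o(1))\frac{r_j}{\sum_ir_i},\qquad \sum_ir_i\to(1+e^{\lambda y})^l .
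$$

For $j\equiv0,1,2$ modulo $3$, the terms in (4.5) have the orders $2^k$, $(p_1(2+\zeta))^k$ and $(p_1p_2(2+2\zeta))^k$. These three bases are strictly increasing, because $s_1,s_2>2$. So only $j\equiv2$ contributes, and (4.3) yields $\tau\pi(\bullet)\mu^k\to D(y)$. ∎

### 4.3 General controls

**Lemma 4.2.** *$\mathfrak M_k\to\mathfrak D_D$ as $k\to\infty$.*

*Proof.* A *policy* assigns a value of $y$ to each state. By Lemma 7.1(a), bounds on expected lifetimes for all policies with values in a compact interval also hold for all controls with values in that interval.

*Step 1: (F1).* Fix any policy, and let $T_\bullet(\xi)$ be the expected time to reach $\bullet$ from $\xi$. We claim that from every other state, $\bullet$ is reached within $C$ jumps with probability at least $cp(2+2\zeta)^k/\beta$.

By (R1) it suffices to start from a path pair. From $h_j$ with $j\equiv0,1$, the next jump is, with probability at least $c$, either a removal or a birth with displacement $e_{j+1}$. A removal leads to $\bullet$. After the birth, the triple jumps to $h_{j+1}$ with probability at least
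$$
c\Big(\frac{\mu+w_0(e_{j+1})+w_0(h_j)}{\mu+w_0(e_{j+1})+w_0(h_{j+1})}\Big)^k\ge c\,p_{j+1}^k ,
$$
since the ratio increases with $\mu\ge1$. From $h_j$ with $j\equiv2$, the next jump is a removal with probability at least $c(2+2\zeta)^k/\beta$. This proves the claim.

Mean holding times are at most $1/\beta$, so
$$
\max T_\bullet\le C\tau/\beta_0 .\tag{4.6}
$$
By (R1), $T_\bullet(e_j)\le3^{-k}+C\,0.7^k\max T_\bullet$ for $j\ge1$. The expected lifetime from $\bullet$ is therefore
$$
\mu(\bullet)^{-k}\Big(1+\sum_{j=0}^qb_0(e_j)T_\bullet(e_j)\Big)\le C\tau\,\mu(\bullet)^{-k}.
$$
After the time change we obtain $\omega_k(\bar y)\le C/(1+\bar y)+C/\beta_0$. This is (F1).

*Step 2: a living family is a pair.* Let $y\le\bar y$. By (R1), the mean $g$ of $(|\xi_t|-2)_+$ satisfies $g'\le C\beta-3^kg$. Hence $\mathbb P(|\xi_t|\ge3)=o(1)$.

From any state, the expected time until the chain is killed or reaches a path pair is $O(1/\beta_0)$. With probability $1-o(1)$ this therefore happens during $[t-2.03^{-k},t]$. Leaks and removals from path pairs have total rate $O(2.02^k)$, so with probability $1-o(1)$ none occurs in that interval. Thus $\mathbb P(\xi_t=\bullet)=o(1)$ once a time $2.03^{-k}$ has elapsed.

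It follows that in (F2) and (F3) we may replace $M_y^k(r,t)$ by the survival probability $S(t)$.

*Step 3: (F2) and (F3).* We now use the time scale of $\mathfrak M_k$. Suppose the control takes values in a compact interval $I$ during $[t',t]$, and let $y_0\in I$. Take $f_\pm$ from Lemma 7.1.

By (4.6), $f_\pm=f_\pm(\bullet)+o(1)$ on all states. The logarithm of (4.1) is $1$-Lipschitz in $y$. By Lemmas 7.1(b) and 4.1, $f_\pm(\bullet)$ is within a factor $e^{C|I|}(1+o(1))$ of $1/D(y_0)$. Moreover
$$
\frac d{dt}\mathbb Ef_+(\xi_t)\le-S(t)\le\frac d{dt}\mathbb Ef_-(\xi_t).
$$
Gronwall's inequality gives
$$
(1-o(1))\,e^{-(t-t')/\min f_-}\le\frac{S(t)}{S(t')}\le(1+o(1))\,e^{-(t-t')/\max f_+}.
$$
Taking $I=[0,\bar y]$ proves (F2). For (F3), divide $[r,t]$ into short intervals on which the controls are nearly constant. ∎

### 4.4 The logistic model

Fix $k\ge2$; constants may now depend on $k$. Let $G=G_0\times\mathbb Z_k$, $B\ge1$ and $\theta=\tau(k-1)!\,B^{k-1}/k$. For $x\ne0$ put
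$$
b(0,z)=\theta B\ \ (z\ne0),\qquad b(x,0)=\frac{\tau b_0(x)}k,\qquad w(x,z)=\frac{\theta w_0(x)}k\ \ (z\in\mathbb Z_k),
$$
and let $b,w$ vanish elsewhere. Together with $m_0=\theta$, $\kappa=\theta/k$ and $n_*=2k$, this defines $\mathfrak L_{k,B}$.

**Lemma 4.3.** *$\mathfrak L_{k,B}\to\mathfrak M_k$ as $B\to\infty$.*

*Proof.* Call the nonempty sets $\eta\cap(\{x\}\times\mathbb Z_k)$ *clusters*. A birth inside the parent's cluster is a *repair*. All other births have total rate $O(1)$.

Let $\mu=1+y/k\ge\bar\mu\ge1$. As long as all births are repairs, the size of each cluster is dominated by the chain on $\{0,\dots,k\}$ that goes up from $i$ at rate $\theta Bi(k-i)$ and down at rate $\theta\bar\mu i$. Its expected extinction time is at most
$$
C\theta^{-1}\sum_{i<k}B^i\bar\mu^{-i-1}\le C/\bar\mu .
$$
So from any state the family dies within time $C/\bar\mu$ with probability at least $c$. This proves (F1).

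Now let the control be bounded. Call a state *full* if all its clusters have size $k$. Full states correspond to sets $\xi\subset G_0$, and the sizes agree. In any other state, repairs have total rate at least $\theta B$ and deaths have total rate $O(\theta)$. The expected number $g$ of vacancies in clusters satisfies $g'\le C\theta-\theta Bg$. Hence after a time $\varepsilon$ the state is full with probability $1-o(1)$.

Consider the transitions between full states. From $\xi$, a cluster is founded at $x\notin\xi$ at rate $\tau\sum_{x'\in\xi}b_0(x-x')$. With probability $1-O(1/B)$ it fills up before anything else happens. The same holds for the initial cluster.

A death in the cluster at $x\in\xi$ occurs at rate $k\theta(\mu+F)$, where $F=\sum_{x'\in\xi\setminus x}w_0(x-x')$. It starts an excursion from the full states of mean length $O(B^{-k})$. The probability that this excursion contains $k$ further deaths, or a birth that is not a repair, is $O(B^{-k})$. Such excursions occur at rate $O(1/B)$.

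Every other excursion returns to $\xi$, unless its next $k-1$ jumps are all deaths in the cluster at $x$. Thus $\xi\to\xi\setminus x$ occurs at a bounded rate. For controls as in (F3), this rate is
$$
(1+o(1))\,k\theta(\mu+F)\prod_{i=1}^{k-1}\frac{\mu+F}{B(k-i)}=(1+o(1))\,\tau(\mu+F)^k .
$$
The last visited full state therefore changes at bounded rates, which gives (F2). These rates converge to those of $\mathfrak M_k$, which gives (F3). ∎

### 4.5 Choice of the weights

Extend $D_0$ to a positive $C^1$ function on $[0,\infty)$ that is at least $D_0(Y)-\varepsilon/2$ on $[Y,\infty)$ and is a multiple of $e^{\kappa_0y}$ for large $y$. Then $D_0(y)=2e^{\kappa_0y}V(u(y))$ for a positive $V\in C^1([0,1])$.

Take $v_i=V(i/l)$. The sum in (4.4) is then the $l$-th Bernstein polynomial of $V$, and these polynomials converge to $V$ in $C^1([0,1])$. As $l\to\infty$ we get $D\to D_0$ in $C^1([0,Y])$ and $D/D_0\to1$ uniformly on $[0,\infty)$. Fixing $l$ large completes the proof of Theorem 3.1. ∎

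## 5. Proof of Theorem 3.3

### 5.1 Bounds and comparison

Equation (1.2) reads $\partial_t\rho=\mathcal R[\rho]$, where
$$
\mathcal R[\rho]=\tfrac12\big(K*\rho+K'*\rho-\rho-\rho\,E(K*\rho)\big).
$$
By (D), the functions $y/E(y)$ and $yE(y)$ have positive derivatives on $[0,Y]$. For functions with values in $[0,\rho_n]$, the expression $\mathcal R[\rho]$ is nondecreasing in $K*\rho$ and in $K'*\rho$. Gronwall's inequality then gives the comparison principle for sub- and supersolutions in this range. A similar domination of competition by dispersal is used in [E].

**Lemma 5.1.** *Every $\rho\in\mathcal S(\mathfrak D_D)$ satisfies $\rho\le\rho_n$. The set $\mathcal S(\mathfrak D_D)$ is uniformly Lipschitz and is compact for locally uniform convergence.*

*Proof.* Suppose $S=\sup\rho>\rho_n$. For $y\le\rho_n$ we have $y/E(y)\le\rho_n$, and for $y>\rho_n$ we have $E(y)>1$. Hence $\max_{y\le S}(y-SE(y))<0$. It follows that $\partial_t\rho\le-c$ wherever $\rho\ge S-c$, for some $c>0$. Following such a point backwards in time contradicts $\rho\le S$.

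The Lipschitz bounds and closedness follow from (2.1), in which $M_y(r,t)=\exp(-\int_r^tD(y(s))\,ds)$. ∎

### 5.2 Advancing profiles

Fix a smooth even probability density $J$ on $\mathbb R$, supported in $[-\frac12,\frac12]$, with $J(0)>0$. The next lemma combines Weinberger's recursion [We] with the usual integral criterion for the direction of a bistable front; compare [BFRW].

**Lemma 5.2.** *Let $H$ be an increasing homeomorphism of $[0,z]$. Assume that $H(v)>v$ on $(z-\delta,z)$ and that $\int_y^z(H(v)-v)\,dv>0$ for all $y\in[0,z)$. Then there are $\epsilon>0$, numbers $z-\delta<\alpha'<\alpha''<z$, and continuous nonincreasing functions $\psi_0\le\dots\le\psi_l$ from $\mathbb R$ to $[0,z]$ such that*
$$
\psi_0\le\alpha'1_{(-\infty,-1]},\qquad\psi_l\ge\alpha''1_{(-\infty,1]},\qquad\psi_{j+1}=\big(H(J*\psi_j)-\epsilon\big)_+ .
$$

*Proof.* Put $H_\epsilon=(H-\epsilon)_+$ and fix $\alpha\in(z-\delta,z)$. For small $\epsilon$ we have $H_\epsilon(\alpha)>\alpha$. The first fixed point $z_\epsilon>\alpha$ of $H_\epsilon$ tends to $z$ as $\epsilon\to0$. Hence we can fix $\epsilon$ such that
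$$
\int_y^{z_\epsilon}(H_\epsilon(v)-v)\,dv>0\qquad\text{for all }y\in[0,z_\epsilon).\tag{5.1}
$$

Let $\varphi_0$ be continuous and nonincreasing, equal to $\alpha$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define
$$
\varphi_{j+1}=\max\{\varphi_0,H_\epsilon(J*\varphi_j)\}.
$$
Each $\varphi_j$ is continuous, nonincreasing and zero on a right half-line. The values $\varphi_j(-\infty)$ increase strictly to $z_\epsilon$. The functions $\varphi_j$ increase to a nonincreasing $\Phi$ with $\Phi(-\infty)=z_\epsilon$ and $\Phi\ge H_\epsilon(v)$, where $v=J*\Phi$.

Let $y=\Phi(+\infty)$ and $\sigma=-d\Phi$. Then $\Phi(x)=y+\sigma((x,\infty))$ almost everywhere, and $|v'|=J*\sigma$. Since $J$ is even,
$$
\int\Phi|v'|\,dx=y(z_\epsilon-y)+\tfrac12(z_\epsilon-y)^2=\int v|v'|\,dx .
$$
The integral in (5.1) equals $\int(H_\epsilon(v)-v)|v'|\,dx$, and is therefore at most $0$. So $y=z_\epsilon$, that is, $\Phi\equiv z_\epsilon$.

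Consequently $H_\epsilon(J*\varphi_j)\ge\varphi_0$ for all $j\ge j_0$, for some $j_0$. Take $\alpha'=\varphi_{j_0}(-\infty)$ and $\alpha''=\varphi_{j_0+1}(-\infty)$. Let the $\psi_j$ be the functions $\varphi_{j_0+j}$, all shifted so that $\psi_0$ vanishes on $[-1,\infty)$, and take $l$ large. ∎

### 5.3 The two directions

Let $J_a$ be the measure with density $J$ on the $a$-th coordinate axis of $\mathbb R^d$. Let $\chi_\varkappa$ be an even mollifier of radius $\varkappa<\frac12$. The kernels
$$
K=\big((1-\varkappa)J_2+\varkappa J_1\big)*\chi_\varkappa,\qquad K'=J_1*\chi_\varkappa
$$
satisfy (K). We may assume that $\delta$ is smaller than $\rho_1$ and than all gaps between zeros of $E-1$.

*Higher densities advance along $x_2$.* Apply Lemma 5.2 to $H(y)=y/E(y)$ on $[0,\rho_i]$. Its hypotheses hold: the local minima of $y\mapsto\int_y^{\rho_i}(H(v)-v)\,dv$ lie at the points $\rho_j$, and for $j<i$ they are positive by the first inequality in (3.1).

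Let $\psi(t,x_2)$, $t\in[-T,0]$, interpolate linearly between $\psi_0,\dots,\psi_l$ at equal time steps. In the interior of a step, where $\psi=0$ we have $\partial_t\psi=0\le\mathcal R[\psi]$. Where $\psi>0$ we have $\psi\le H(J*\psi)-\epsilon$. Since the $\psi_j$ are uniformly continuous, at such points
$$
\mathcal R[\psi]=\tfrac12\big(J*\psi-\psi E(J*\psi)\big)+o(1)\ge\epsilon/4+o(1)\qquad(\varkappa\to0),
$$
uniformly. Also $\partial_t\psi=O(1/T)$. So $\psi$ is a subsolution for all small $\varkappa$ and all large $T$. By comparison,
$$
\rho(\cdot,-T)\ge\alpha'\text{ on }\{x_2\le-1\}\quad\Longrightarrow\quad\rho(\cdot,0)\ge\alpha''\text{ on }\{x_2\le1\}.\tag{5.2}
$$

*Lower densities advance along $x_1$.* For $i=n$ the second implication in (3.2) follows from Lemma 5.1. Let $i<n$, and let $H_1$ be the inverse of $y\mapsto yE(y)$. The local minima of $y\mapsto\int_{\rho_i}^y(v-H_1(v))\,dv$ on $[\rho_i,\rho_n]$ lie at the points $\rho_j$. For $j>i$ they equal $\int_{\rho_i}^{\rho_j}v(E(v)-1)\,dv$, which is positive by the second inequality in (3.1).

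So Lemma 5.2 applies to $H(v)=\rho_n-H_1(\rho_n-v)$ on $[0,\rho_n-\rho_i]$. Interpolate as before and put $\bar\psi=\rho_n-\psi(t,x_1)$. Where $\psi=0$ we have $\mathcal R[\bar\psi]\le\mathcal R[\rho_n]=0$. Where $\psi>0$ we have $\bar\psi\ge H_1(J*\bar\psi)+\epsilon$, and hence
$$
\mathcal R[\bar\psi]=\tfrac12\big(J*\bar\psi-\bar\psi E(\bar\psi)\big)+o(1)\le-c\epsilon+o(1).
$$
Thus $\bar\psi$ is a supersolution for small $\varkappa$ and large $T$. We obtain the analogue of (5.2) in the variable $x_1$, with the upper bounds $\rho_n-\alpha'$ and $\rho_n-\alpha''$.

*Conclusion.* Fix $\varkappa$ and $T$ that work in all of these finitely many cases. Since the kernels are even, the statements also hold after $x\mapsto-x$. Let $\alpha_i^-$ be the midpoint of the two lower bounds, and $\alpha_i^+$ the midpoint of the two upper bounds.

By Lemma 5.1 we can choose $\chi$ so narrow that $|\chi*\rho-\rho|<\frac12(\alpha''-\alpha')$ in every case. Then (3.2) holds with $R=\infty$. Its hypotheses are closed conditions and its conclusions are open ones. By compactness of $\mathcal S(\mathfrak D_D)$, it holds for some finite $R$. ∎

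## 6. Proof of Theorem 3.4

### 6.1 Choice of the family model

Apply Theorem 3.1 to $D_0=\frac12(1+E)$, with $E$ from Example 3.2. For a close enough approximation, $D$ satisfies (D) with each $\rho_i$ moved by less than $\delta$. We keep the notation $\rho_i$ for the moved points. Fix the objects given by Theorem 3.3.

Let $\mathcal V$ be the set of pairs of Radon measures that violate one of the implications (3.2) when substituted for $\rho(\cdot,-T)$ and $\rho(\cdot,0)$. This set is vaguely closed. By Lemma 2.4, applied first for large $k$ and then for large $B$, the logistic model $\mathfrak L=\mathfrak L_{k,B}$ satisfies
$$
(\rho(\cdot,-T),\rho(\cdot,0))\notin\mathcal V\qquad\text{for all }\rho\in\mathcal S(\mathfrak L).\tag{6.1}
$$

For constant controls, $\int_0^\infty M_y(0,t)\,dt$ is continuous in $y$ and tends to $1/D(y)$ in the same iterated limit. Since $D-1$ changes sign at $\rho_i$, we may also assume that $\mathcal S(\mathfrak L)$ contains a constant $\rho_i^*\in(\alpha_i^-,\alpha_i^+)$ for each $i$.

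From now on $\mathfrak L$ is fixed, with data $G,b,w,m_0,\kappa,n_*$. Constants may depend on it.

### 6.2 The kernels and the initial configuration

The group $\mathbb R^d$ contains free abelian groups of every finite rank. So there are a finitely generated subgroup $\Lambda\subset\mathbb R^d$ and a surjective homomorphism $\iota:\Lambda\to G$. Choose $v_g\in\iota^{-1}(g)$ for each $g\in G$, with $v_0=0$.

Let $N$ be large and put $w(0)=N$. Let $\Lambda_N$ be the finite set of sums of at most $3N^2$ vectors $\pm v_g$. Choose an even function $0\le a_0^-\in C_c^\infty$ that equals $w(\iota v)$ in a neighbourhood of each $v\in\Lambda_N$. Put
$$
a_0^+=\tfrac12\sum_{g\ne0}b(g)\big(\chi'(\cdot-v_g)+\chi'(\cdot+v_g)\big).
$$
Here $\chi'$ is an even mollifier, so narrow that adding $3N^2$ points of its support to any $v\in\Lambda_N$ stays inside that neighbourhood.

Now shrink $\Lambda$ and $a_0^\pm$ by a common spatial dilation, keeping the values of $a_0^-$ and the integral of $a_0^+$. We do this so that $\Lambda_N$ and both supports lie in the ball of radius $N^{-6}$. Finally set
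$$
a^+=a_0^++\frac A{n_*},\qquad a^-=a_0^-+\frac{\kappa K}{n_*N},\qquad|m-m_0|<\frac1N .\tag{6.2}
$$
These data satisfy (S). Births through $a_0^+$ are called *local*, and the other births are called *seeds*. Put
$$
X_t=\frac1{n_*N}\sum_{x\in\gamma_t}\delta_x,\qquad X_t=X_0\ \text{ for }t<0 .
$$
Seeds then arrive with intensity $N\,(A*X_t)$.

Fix $i$. Let $u^*(\eta)$ be $\rho_i^*$ times the expected time that $\mathfrak L$ spends in $\eta$ under the constant control $\rho_i^*$. A *copy of $\eta$ with root $x$* is the set $\{x+v_g:g\in\eta\}$. Let $\gamma_0$ be $\mathbb Z^d$-periodic, with $\lfloor Nu^*(\eta)\rfloor$ copies of each $\eta$ per unit cube. Choose the roots more than $N^{-2}$ apart and, for each $\eta$, asymptotically equidistributed. Then $X_0\to\rho_i^*\,dx$ as $N\to\infty$.

### 6.3 A bound on the population

Call $(j,k)\in\mathbb Z^d\times\mathbb N_0$ *$M$-crowded* if $|\gamma_t\cap Q_j|>MN$ for some $t\in[k,k+1]$.

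**Lemma 6.1.** *There are $c,M_0>0$, independent of $N$, such that for $M\ge M_0$ and every finite $S\subset\mathbb Z^d\times\mathbb N_0$,*
$$
\mathbb P(\text{all points of }S\text{ are }M\text{-crowded})\le e^{-cMN|S|}.
$$

*Proof.* For $s=(j,k)\in S$, let $\tau_s$ be the first time in $[k,k+1]$ at which the bound is exceeded, or $k+1$ if there is none. Put
$$
f_s(x,t)=e^{-|x-j|-(k+1-t)},\qquad F(x,t)=\sum_{s\in S}f_s(x,t)1_{t\le\tau_s},
$$
$$
Z_t=\exp\Big(\sum_{s\in S}\ \sum_{x\in\gamma_{t\wedge\tau_s}}f_s(x,t\wedge\tau_s)\Big).
$$
We have $F\le C$, and $F$ changes by a bounded factor over unit distances.

Partition $\mathbb R^d$ into cubes of a fixed small size, so that $a^-\ge c/N$ between any two points of one cube. Let $n_x$ be the number of individuals in the cube containing $x$. The drift of $Z_t$ is at most
$$
Z_t\sum_{x\in\gamma_t}F(x,t)\Big(C-\frac{cn_x}N\Big)\le CNZ_t\int F(x,t)\,dx .
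$$
Moreover $\iint F\,dx\,dt\le C|S|$ and $\log Z_0\le CN|S|$. The supermartingale inequality gives $\mathbb EZ_\infty\le e^{CN|S|}$. On the event in question, $Z_\infty\ge e^{cMN|S|}$. Markov's inequality proves the lemma. ∎

### 6.4 The block estimate

Let $\ell>T$ be an integer. For $j\in\mathbb Z^d$ and $t>0$ put
$$
t_0=(t-\ell)_+,\qquad\Delta=j+[-\ell,\ell]^d,\qquad\Delta^+=j+[-\ell-1,\ell+1]^d .
$$
The *window* of $(j,t)$ is $(j+[-\ell-3,\ell+3]^d)\times[t_0,t]$. During $[t_0,t]$ we group the individuals into families.

- If $t_0>0$, every individual alive at time $t_0$ founds an *old* family.
- If $t_0=0$, the initial copies are *new* families, and $x+v_g$ has type $g$.
- Every seed founds a *new* family.
- Founders have type $0$, and the position of the founder is the *root* of the family.
- A local birth with displacement near $\pm v_g$ joins the parent's family. Its type is the parent's type plus $\pm g$.

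The *state* $\eta\subset G$ of a family is the set of types present in it. Its *excess* is the number of its members minus $|\eta|$.

Fix $\vartheta\in(0,1)$ with $\vartheta\sum_gb(g)\le m_0/4$. Let $\Phi_s$ be the sum of $1-\vartheta^{|\eta|}$ over the old families rooted in $\Delta$, at time $s$. Partition $\Delta$ into cubes of side $1/\ell$. We consider the following finitely many martingales, started from $0$ at time $t_0$:

- for each such cube and each $\eta\neq\emptyset$, the compensated number of new families with root in that cube and state $\eta$;
- the compensated sum of those jumps of $\Phi$ that are caused by births or by the constant mortality.

The window *fails* if one of the following happens during $[t_0,t]$.

1. Some $Q_{j'}$ with $|j'-j|_\infty\le\ell+2$ contains more than $M_0N$ individuals.
2. More than $N^2$ births land in $\Delta^+$.
3. A seed lands in $\Delta^+$ within distance $N^{-3}$ of a living individual.
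4. The total excess of the families rooted in $\Delta$ exceeds $N^{1/2}$.
5. One of the martingales exceeds $N^{2/3}$ in absolute value.

Before failure, the members of a family meeting $\Delta$ stay within $2N^{-4}$ of its root. Between two members of types $g,h$, the kernel $a_0^-$ equals $w(g-h)$. By item 3, a new family rooted in $\Delta$ does not interact through $a_0^-$ with any other family.

Consequently, before failure, the state of a new family with root $x\in\Delta$ changes at the rates
$$
\text{(rates of }\mathfrak L\text{ at }y=(K*X_s)(x))+O(\text{its excess}+1/N).\tag{6.3}
$$

**Lemma 6.2.** *There is $\ell$ such that, for all large $N$, the following holds. If the window of $(j,t)$ does not fail, then the pair $(X_{t-T},X_t)$, translated by $-j$, is not in $\mathcal V$.*

*Proof.* Otherwise there are counterexamples with $\ell\to\infty$ and with $N\to\infty$ as fast as we wish. Translate $(j,t)$ to $(0,0)$.

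First consider the old families. By the choice of $\vartheta$, births and constant mortality give $\Phi$ a drift of at most $-c\Phi+CN^{1/2}$. All other jumps decrease $\Phi$. Hence
$$
\Phi_s\le C\ell^dNe^{-c\ell/2}+CN^{2/3}=o(N)\qquad\text{for }s\in[-\ell/2,0].
$$
So old families, like the excess, contribute nothing to the limit.

Let $u_s(dx,\eta)$ be $1/N$ times the counting measure of the roots of new families in state $\eta$. If the window begins at the initial time, extend $u$ as a constant to earlier times. That constant converges to $u^*(\eta)\,dx$.

The measures $u_s$ have bounded mass per unit cube. By (6.3) and items 4 and 5, they are asymptotically Lipschitz in $s$ against test functions. Along a subsequence they converge vaguely, locally uniformly in $s\le0$, and $X_s$ converges to $\rho_s=\sum_\eta\|\eta\|u_s(\cdot,\eta)$. By (6.3) again, the limit is a weak solution of
$$
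\partial_su_s(\cdot,\eta)=(A*\rho_s)\,1_{\eta=\{0\}}+\sum_{\eta'}u_s(\cdot,\eta')\,\mathcal Q_{K*\rho_s}(\eta',\eta),\qquad s\le0 .
$$
This also holds before the initial time, because $u^*$ is a stationary solution.

Apply Duhamel's formula from a time $s_0$, and let $s_0\to-\infty$. The contribution of $u_{s_0}$ decays exponentially. So $\rho_s$ has a bounded density that satisfies (2.1) for $\mathfrak L$. Since $\mathcal V$ is closed, this contradicts (6.1). ∎

Fix this $\ell$. Constants may now depend on it.

**Lemma 6.3.** *There are $\varepsilon_N\to0$ such that, for all $t'\in(-T,0]$ and all finite $S\subset\mathbb Z^d\times\mathbb N$,*
$$
\mathbb P\big(\text{the window of }(j,t'+kT)\text{ fails for all }(j,k)\in S\big)\le\varepsilon_N^{|S|}.
$$

*Proof.* Consider one window, and stop all its processes at its first failure. For each of items 2–5 we give a positive supermartingale. Each expression below is to be multiplied by $e^{-C(s-t_0)}$ and normalized to start at $1$.

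- The number $n_s$ of births in item 2 has intensity at most $C_1N$. Use $\exp(n_s-2C_1N(s-t_0))$.
- The number $n_s'$ of seeds in item 3 has intensity at most $CN^2N^{-3d}\le C/N$. Use $N^{n'_s}$.
- The total excess $x_s$ increases by one at rate at most $CN$. Since $w(0)=N$, it decreases by one at rate at least $Nx_s$. Use $1+N^{-1}e^{x_s}$.
- Each martingale $\mathcal M_s$ in item 5 has bounded jumps, occurring at rate at most $CN$. Use $\exp(\pm N^{-1/2}\mathcal M_s)$.

If the first failure is of one of these kinds, one of these finitely many supermartingales ends at a value of at least $cN$.

Now take $r$ windows at mutual distances greater than $2$. Supermartingales from different windows have no common jumps, so their products are supermartingales. The probability that all $r$ windows fail first through items 2–5 is therefore at most $(C/N)^r$. By Lemma 6.1, the probability that all fail through item 1 is at most $(Ce^{-cN})^r$.

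If all $r$ windows fail, at least half of them do so in the same one of these two ways. This has probability at most $2^r(C/N)^{r/2}$. Finally, $S$ contains at least $|S|/C$ points whose windows are separated in this way. ∎

### 6.5 The equilibria

Fix $t'\in(-T,0]$. Apply Theorem 2.2 with the sets $P_2^\pm$, taking $\mathcal E$ to be the set of $(j,k)$ for which the window of $(j,t'+kT)$ fails. Its hypothesis is Lemma 6.3.

For large $N$ we have $\alpha_i^-<\chi*X_0<\alpha_i^+$ everywhere. By Lemma 6.2 and induction on $k$, at every good site $(j,k)$ we have $\chi*X_{t'+kT}\ge\alpha_i^-$ on $Q_j$. The same argument with $P_1^\pm$ gives the upper bound. Since $t'$ is arbitrary,
$$
\sup_{x\in\mathbb R^d,\ t\ge0}\mathbb P\big(|(\chi*X_t)(x)-\rho_i|>\delta\big)\to0\qquad(N\to\infty),
$$
uniformly in $|m-m_0|<1/N$.

By Lemma 6.1, the second moments of $(\chi*X_t)(x)$ are bounded uniformly in $N$, $x$ and $t$. So we can fix one $N$ such that, for all $i$, $x$, $t$ and all these $m$,
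$$
\mathbb E\,|(\chi*X_t)(x)-\rho_i|\le2\delta .
$$
The kernels (6.2) do not depend on $i$; only the initial configuration does.

Average the law of $\gamma_t$ over translations in $Q_0$ and over long time intervals. By Lemmas 2.1 and 6.1 there is a limit point $\nu$, and it is an equilibrium. By Fatou's lemma,
$$
\int\Big|\frac1{n_*N}\sum_{x\in\gamma}\chi(-x)-\rho_i\Big|\,\nu(d\gamma)\le2\delta .
$$
By the ergodic decomposition under space-time shifts, some extremal equilibrium $\nu_i$ satisfies the same inequality. Its density, divided by $n_*N$, is within $2\delta$ of $\rho_i$, and hence within $3\delta$ of the value originally prescribed.

Finally, dilate space by the factor $(n_*N)^{1/d}$ and multiply all rates by $\bar m/m_0$. Both operations preserve the form (1.1) and condition (S). As $\delta$ was arbitrary, Theorem 3.4 is proved. ∎

## 7. Appendix

*Proof of Lemma 2.1.* Attach to each initial individual a Yule tree of potential descendants, generated by $a^+$. Give each potential individual a death clock of rate $m$. Give each ordered pair $(x,y)$ a clock of rate $a^-(x-y)$, at whose rings $x$ dies if both are alive. A potential birth takes place if the parent is alive.

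Let $\gamma\in\Gamma_C$ and fix a time horizon $t$. The tree sizes have geometric tails. So with probability close to $1$ for large $C'$, every tree rooted in any $Q_j$ has size and diameter at most $C'\log(3+|j|)$.

On this event, consider chains of $r$ trees that start from a fixed bounded set and are linked by pair clocks ringing at decreasing times. For large $r$ they stay within distance $r^2$ of the origin. Their expected number is at most $(C''\log^{C''}r)^r/r!$, which tends to $0$.

The evolution in a bounded set is therefore determined by finitely many trees, with estimates uniform on $\Gamma_C$. This defines a Markov process on $\Gamma_\infty$. Finite systems depend continuously on their initial positions. So for bounded continuous $F$, the function $\gamma\mapsto\mathbb E_\gamma F(\gamma_t)$ is continuous on each $\Gamma_C$.

The moment bound implies that the laws of $\gamma_t$ are concentrated on one $\Gamma_C$, up to a uniformly small error. The closure of this set is compact and lies in some $\Gamma_{C'}$. The Krylov–Bogolyubov argument now applies. ∎

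**Lemma 7.1.** *Consider a chain with killing on $s$ states, with generator $\mathcal Q_y$ continuous in $y$ on a compact interval $I$. Assume that each rate is either identically zero or positive on $I$, and that killing can be reached from every state.*

*(a) There are policies with values in $I$ whose expected lifetimes $f_\pm$ satisfy $\mathcal Q_yf_+\le-1\le\mathcal Q_yf_-$ for all $y\in I$. In particular, the expected lifetime under any control with values in $I$ lies between $f_-$ and $f_+$.*

*(b) If each rate varies over $I$ by a factor of at most $e^\varepsilon$, then the expected lifetimes under any two policies differ by a factor of at most $e^{2s\varepsilon}$.*

*Proof.* (a) Choose a policy that maximizes the sum of the expected lifetimes over all starting states, and call these lifetimes $f_+$. If $\mathcal Q_yf_+(\xi)>-1$ for some $y$ and $\xi$, then using $y$ at $\xi$ would strictly increase the sum. The argument for $f_-$ is the same. The last assertion follows from Dynkin's formula.

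(b) By the matrix-tree formula [FW, Chapter 6, §3], each expected lifetime is a ratio of two polynomials in the rates, with nonnegative coefficients and degree at most $s$. ∎

## References

[Ab] P. A. Abrams, When does greater mortality increase population size? The long history and diverse mechanisms underlying the hydra effect. *Ecol. Lett.* 12 (2009).

[AS] S. R. Athreya, J. M. Swart, Branching-coalescing particle systems. *Probab. Theory Related Fields* 131 (2005).

[BD] M. Birkner, A. Depperschmidt, Survival and complete convergence for a spatial branching system with local regulation. *Ann. Appl. Probab.* 17 (2007).

[BFRW] P. W. Bates, P. C. Fife, X. Ren, X. Wang, Traveling waves in a convolution model for phase transitions. *Arch. Ration. Mech. Anal.* 138 (1997).

[BG] C. H. Bennett, G. Grinstein, Role of irreversibility in stabilizing complex and nonergodic behavior in locally interacting discrete systems. *Phys. Rev. Lett.* 55 (1985).

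[BMW] M. Bessonov, S. Molchanov, J. Whitmeyer, A mean field approximation of the Bolker–Pacala population model. arXiv:1302.1169.

[BP] B. Bolker, S. W. Pacala, Using moment equations to understand stochastically driven spatial pattern formation in ecological systems. *Theor. Popul. Biol.* 52 (1997).

[DN] R. Durrett, C. Neuhauser, Particle systems and reaction-diffusion equations. *Ann. Probab.* 22 (1994).

[E] A. M. Etheridge, Survival and extinction in a locally regulated population. *Ann. Appl. Probab.* 14 (2004).

[FK] M. Friesen, Yu. Kondratiev, Stochastic averaging for a spatial population model in random environment. arXiv preprint, December 2017.

[FKK] D. Finkelshtein, Yu. Kondratiev, O. Kutoviy, Individual based model with competition in spatial ecology. *SIAM J. Math. Anal.* 41 (2009).

[FM] N. Fournier, S. Méléard, A microscopic probabilistic description of a locally regulated population and macroscopic approximations. *Ann. Appl. Probab.* 14 (2004).

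[FW] M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems.* Springer, 1984.

[HW] M. Hutzenthaler, A. Wakolbinger, Ergodic behavior of locally regulated branching populations. *Ann. Appl. Probab.* 17 (2007).

[KK] Yu. Kondratiev, Yu. Kozitsky, The evolution of states in a spatial population model. *J. Dynam. Differential Equations* 30 (2018).

[KKP] Yu. Kondratiev, O. Kutoviy, S. Pirogov, Correlation functions and invariant measures in continuous contact model. *Infin. Dimens. Anal. Quantum Probab. Relat. Top.* 11 (2008).

[La] R. Landauer, Motion out of noisy states. *J. Stat. Phys.* 53 (1988).

[LMD] R. Law, D. J. Murrell, U. Dieckmann, Population growth in space and time: spatial logistic equations. *Ecology* 84 (2003).

[LR] E. Lake, S. Ro, Squeezing codes: robust fluctuation-stabilized memories. arXiv:2509.20730.

[MP] P. Maillard, S. Penington, Branching random walk with non-local competition. arXiv:2209.14653.

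[Po] L. Ponselet, *Phase transitions in probabilistic cellular automata.* PhD thesis, 2013, arXiv:1312.3612.

[To] A. L. Toom, Stable and attractive trajectories in multicomponent systems. In *Multicomponent Random Systems*, Adv. Probab. Related Topics 6, Dekker, 1980.

[We] H. F. Weinberger, Long-time behavior of a class of biological models. *SIAM J. Math. Anal.* 13 (1982).
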